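\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\rate}[1]{\big\langle #1\big\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\begin{document}

\title{A Simple Lower Bound on the Largest Common Subtree of Random Leaf-Labeled Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khezeli proved that two independent uniform binary trees on $n$ labeled leaves have a common subtree of expected size $\Omega(n^{0.4464})$. We give a simpler proof, which yields the slightly stronger bound $\Omega(n^{0.45})$. The centroid decomposition is replaced by a greedy rule that looks only at the sizes of the two branches at the root. The analysis needs Stirling's formula, one induction, and one numerical inequality that is checked by hand.

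\textbf{Keywords.} maximum agreement subtree, random tree, greedy algorithm.
\end{abstract}

\section{Introduction}

Two binary trees with labeled leaves \textit{agree} on a set of labels if they induce the same tree on that set. The largest size of such a set is denoted by $\kappa$, and the corresponding tree is called a largest common subtree, or a maximum agreement subtree. This paper concerns $\kappa(\bs T,\bs T')$, where $\bs T$ and $\bs T'$ are independent and uniform among the non-rooted binary trees with leaf set $\{1,\ldots,n\}$.

Bryant, McKenzie and Steel~\cite{BMS} proved that $\E{\kappa(\bs T,\bs T')}=O(n^{1/2})$, and Budzinski and S\'enizergues~\cite{BS} showed that the exponent $1/2$ is not sharp. In the other direction, Bernstein et al.~\cite{Ber} obtained the exponent $1/8$ and Aldous~\cite{Ald} obtained every exponent below $(\sqrt3-1)/2\approx0.366$. Khezeli~\cite[Theorem~1.1]{Kh} then obtained every exponent below a constant that lies between $0.4464$ and $0.4465$. To our knowledge, this is the best lower bound so far. It is contained in the following result.

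\begin{theorem}
\label{thm:main}
One has $\E{\kappa(\bs T,\bs T')}=\Omega(n^{\beta})$, where $\beta:=0.45$.
\end{theorem}

We prove the bound for rooted trees (Theorem~\ref{thm:induction}) and then forget the roots.

Several of our ingredients come from work on variants of the problem. The recursion at the root is part of the dynamic program of Steel and Warnow~\cite{SW}. It is used in~\cite[Section~3]{Ber} for an inductive lower bound in the Yule--Harding model, with the remark that discarding a very small branch helps. For deterministic trees, Martin and Thatte~\cite{MT} use a threshold to decide between matching two pairs of branches and descending into one pair, and they allow the two leaf sets to differ. For two trees of the same shape, Misra and Sullivant~\cite{MS} find the order $n^{1/2}$ by taking one common leaf from pairs of regions that are just large enough to meet. Our base case is of this kind. Finally, as in~\cite{Kh}, we prove coupled lower bounds by a simultaneous induction.

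The rest of this section describes the greedy rule and the idea of its analysis. Section~\ref{sec:trees} collects the facts on random trees that are needed, and Section~\ref{sec:proof} contains the induction.

\subsection{Outline of the Algorithm}

A rooted tree with at least two leaves has a \textit{light} and a \textit{heavy} branch at the root, with $a_1\leq a_2$ leaves respectively. We call $(a_1,a_2)$ its \textbf{split}, and we measure how lopsided the split is by its \textbf{level}
\[
	\ell(a_1,a_2):=\min\big\{3,\lfloor\log_{25}(a_2/a_1)\rfloor\big\}\in\{0,1,2,3\}.
\]

\begin{algorithm}
\label{alg}
Take two rooted trees with labels in $\{1,\ldots,n\}$. If the product of their sizes is at most a large constant times $n$, return a common leaf, if there is one. Otherwise:
\begin{enumerate}[(i)]
	\item If the two levels are equal and less than $3$, run the algorithm on the two light branches and on the two heavy branches, and join the results.
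	\item If not, delete the light branch of the tree with the higher level (either tree if both levels are $3$) and start again.
\end{enumerate}
\end{algorithm}

The constructions of~\cite{Ald,Kh} cut the trees at interior branch points, which creates doubly-rooted pieces. In~\cite{Kh}, this leads to two splitting rules (centroid and semi-centroid), two Dirichlet limit laws, and an equation for the exponent that is solved by simulation. Here every piece is an ordinary rooted tree, and only the one-dimensional law of its split is needed. Also, we never restrict two pieces to their common leaves. The labels enter only in the base case, so no concentration estimate for intersections of leaf sets is required.

\subsection{Heuristic Analysis of the Algorithm}

Random sets of $a$ and $b$ labels have about $ab/n$ labels in common. So we aim for a lower bound $\delta(ab/n)^\beta$ for trees of sizes $a$ and $b$. After step~(ii), the pruned tree is again uniform given its size, but the split $(a_1,a_2)$ of the other tree has been seen. We account for this by replacing $a^\beta$ with a \textit{weight} $p\,a_1^\beta+q\,a_2^\beta$, where $p$ and $q$ depend only on the level.

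A split that has been seen is kept until the other tree offers a split of the same or a lower level. Hence the weights can be computed one level at a time, starting from level $0$. The induction will close if the mean weight of a random split of $a$ is at least $a^\beta$. This is the numerical inequality of Lemma~\ref{lem:numeric}.

\section{Random Binary Trees}
\label{sec:trees}

\subsection{The Model}

A \textbf{rooted tree} is either a single leaf with a label in $\{1,\ldots,n\}$, or a root joined to an unordered pair of rooted trees with disjoint label sets. Its \textbf{size} is its number of leaves. The light and heavy branches of $t$ are denoted by $t_1$ and $t_2$, and a fair coin breaks ties. A \textbf{split of $a$} is a pair of integers $1\leq a_1\leq a_2$ with sum $a$.

For rooted trees $t$ and $t'$, whose label sets may differ, let $\kappa(t,t')$ be the largest size of a set of common labels on which they induce the same rooted tree (and $0$ if there is no common label). If both sizes are at least $2$, then
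\begin{equation}
\label{eq:kappa}
	\kappa(t,t')\geq\max\big\{\kappa(t,t'_2),\ \kappa(t_1,t'_1)+\kappa(t_2,t'_2),\ \kappa(t_2,t')\big\}.
\end{equation}
Indeed, an induced subtree of a branch is an induced subtree of the whole tree, and nonempty common subtrees of $(t_1,t'_1)$ and $(t_2,t'_2)$ can be joined at a new root.

For $1\leq a,b\leq n$, let $\bs T_a$ and $\bs T'_b$ be independent and uniform among the rooted trees of sizes $a$ and $b$. In particular, their label sets are independent and uniform. Define
\begin{align*}
	f(a,b)&:=\E{\kappa(\bs T_a,\bs T'_b)},\\
	f(a_1,a_2;b)&:=\E{\kappa(\bs T_a,\bs T'_b)\mid \bs T_a\text{ has split }(a_1,a_2)}.
\end{align*}
For $b\geq2$, let $(\bs b_1,\bs b_2)$ be the random split of $\bs T'_b$ and let $\bs\ell$ be its level.

\begin{lemma}
\label{lem:rec}
If $ab\geq n$, then $f(a,b)$ and all $f(a_1,a_2;b)$ with $a_1+a_2=a$ are at least $1/2$. Also, for every split $(a_1,a_2)$ and every $b\geq2$,
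\begin{align}
	f(a_1,a_2;b)&\geq f(a_2,b),\label{eq:rec1}\\
	f(a_1,a_2;b)&\geq\E{\max\big\{f(a_1,a_2;\bs b_2),\ f(a_1,\bs b_1)+f(a_2,\bs b_2),\ f(\bs b_1,\bs b_2;a_2)\big\}}.\label{eq:rec2}
\end{align}
\end{lemma}

\begin{proof}
Given $\bs T_a$, the two trees have no common label with probability at most $(1-a/n)^b\leq e^{-ab/n}$. This gives the first claim. Given the split of $\bs T_a$, its branches form a uniform ordered pair of trees with the given sizes and disjoint label sets. Each tree of size $a_j$ is the $j$-th member of equally many such pairs, so the $j$-th branch has the law of $\bs T_{a_j}$. The same holds for $\bs T'_b$, independently. Now~\eqref{eq:rec1} and~\eqref{eq:rec2} follow from~\eqref{eq:kappa} by conditioning on the first split and on both splits, respectively.
\end{proof}

\subsection{Splitting at the Root}

The following limit is classical; it is the case of parameter $-3/2$ of Aldous' beta-splitting model~\cite{Clad}. We include the short proof.

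\begin{lemma}
\label{lem:split}
If $\varphi$ is piecewise continuous on $[0,\frac12]$ and $\varphi(u)/u$ is bounded, then
\[
	\lim_{b\to\infty}\sqrt{\pi b}\;\E{\varphi\Big(\frac{\bs b_1}b\Big)}
	=\int_0^{1/2}\frac{\varphi(u)\,du}{2(u(1-u))^{3/2}}
	=\int_0^1\varphi\Big(\frac{r^2}{1+r^2}\Big)\frac{1+r^2}{r^2}\,dr.
\]
\end{lemma}

\begin{proof}
There are $(2m-3)!!$ rooted trees on $m$ given labels, where $(-1)!!=1$. Put $c_m:=(2m-3)!!/(2^m m!)$. Then $\Prob{\bs b_1=j}$ equals $c_jc_{b-j}/c_b$ for $j<b/2$, and half of this for $j=b/2$. In particular, it does not depend on $n$. With $j=\lceil ub\rceil$,
\[
	\sqrt{\pi b}\;\E{\varphi(\bs b_1/b)}=\int_0^{1/2}\sqrt\pi\, b^{3/2}\,\Prob{\bs b_1=j}\,\varphi(j/b)\,du,
\]
where the integrand is $0$ if $j>b/2$. By Stirling's formula, $c_m\sim m^{-3/2}/(2\sqrt\pi)$. So the integrand converges almost everywhere to $\frac12\varphi(u)(u(1-u))^{-3/2}$, and it is bounded by a constant times $(j/b)^{-1/2}\leq u^{-1/2}$. Dominated convergence gives the first equality. The second is the substitution $u=r^2/(1+r^2)$.
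\end{proof}

For a function $X$ of $(\bs b_1,\bs b_2)$, write
\[
	\rate X:=\lim_{b\to\infty}\sqrt{\pi b}\;b^{-\beta}\,\E{X}.
\]
In the above substitution, $r^2$ is the ratio of the light size to the heavy size. So level $i\in\{0,1,2\}$ corresponds to $r\in J_i:=(5^{-i-1},5^{-i}]$. With $h(r):=(1+r^2)^{0.55}$, Lemma~\ref{lem:split} gives
\begin{align*}
	x_i&:=\rate{\bs b_1^\beta\ind{\bs\ell=i}}=\int_{J_i}r^{-1.1}h(r)\,dr,\\
	y_i&:=\rate{\bs b_2^\beta\ind{\bs\ell=i}}=\int_{J_i}r^{-2}h(r)\,dr,\\
	k&:=\rate{b^\beta-\bs b_2^\beta}=\int_0^1g(r)\,dr,\qquad\text{where } g(r):=\frac{1+r^2-h(r)}{r^2}.
\end{align*}
All of these numbers are positive. By linearity,
\begin{equation}
\label{eq:d}
	d_i:=k+y_0+\cdots+y_i=\rate{b^\beta-\bs b_2^\beta\ind{\bs\ell>i}}.
\end{equation}

\section{Proof of the Main Theorem}
\label{sec:proof}

\subsection{The Weights}

Given $\eta\geq0$, let $z_0:=0$ and define successively, for $i=0,1,2$,
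\begin{equation}
\label{eq:pq}
	p_i:=\frac{x_i}{d_i+\eta},\qquad q_i:=\frac{y_i+z_i}{d_i+\eta},\qquad z_{i+1}:=z_i+p_ix_i+q_iy_i.
\end{equation}
Let also $p_3:=0$ and $q_3:=1$. The \textbf{weight} of a split $(a_1,a_2)$ of level $i$ is
\[
	W(a_1,a_2):=p_i\,a_1^\beta+q_i\,a_2^\beta.
\]
By the definitions of $x_i$ and $y_i$,
\begin{equation}
\label{eq:z}
	z_i=\rate{W(\bs b_1,\bs b_2)\ind{\bs\ell<i}},\qquad 0\leq i\leq3.
\end{equation}

\begin{lemma}
\label{lem:numeric}
If $\eta>0$ is small enough, then $z_3>d_2$.
\end{lemma}

\begin{proof}
By continuity, it is enough to prove the inequality for $\eta=0$. Put $d_{-1}:=k$ and $e_i:=d_i(d_i-z_{i+1})$, so that $e_{-1}=k^2$. We need $e_2<0$. Since $y_i=d_i-d_{i-1}$, \eqref{eq:pq} gives
\begin{equation}
\label{eq:e}
	e_i=(d_i+y_i)(d_i-y_i-z_i)-x_i^2=\Big(\frac{2d_i}{d_{i-1}}-1\Big)e_{i-1}-x_i^2.
\end{equation}
Taylor's theorem for $(1+s)^{0.55}$ shows that, for $0\leq r\leq1$,
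\[
	1+0.55r^2-0.12375r^4+0.0598r^6-0.0367r^8\leq h(r)\leq1+0.55r^2.
\]
We integrate the lower bound term by term, using $5^{0.1}=1.1746189\ldots$:
\begin{align*}
	k&<0.45+0.04125-0.01196+0.00525<0.4846,\\
	x_0&>1.7461+0.2758-0.0317+0.0101-0.0047>1.995,\\
	x_1&>2.051+0.012-0.001>2.06,\\
	x_2&>10(5^{0.3}-5^{0.2})>2.4.
\end{align*}
Next, with $\theta=5^{-i-1}$,
\[
	d_i=\int_\theta^1(1+r^{-2})\,dr+\int_0^\theta g(r)\,dr=\frac1\theta-\theta+\int_0^\theta g(r)\,dr.
\]
Since $0.45\leq g(r)\leq0.45+0.12375r^2$, we get $4.89\leq d_0<4.891$, $24.9<d_1<25$ and $d_2<125$. So the positive factor $2d_i/d_{i-1}-1$ is less than $9.225$ for $i=1$ and less than $9.05$ for $i=2$. As $k(2d_0-k)$ is increasing in $k$ for $k<d_0$, \eqref{eq:e} yields
\begin{align*}
	e_0&=k(2d_0-k)-x_0^2<0.4846\cdot9.2974-1.995^2<0.526,\\
	e_1&<9.225\cdot0.526-2.06^2<0.61,\\
	e_2&<9.05\cdot0.61-2.4^2<0.\qedhere
\end{align*}
\end{proof}

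From now on, such an $\eta>0$ is fixed.

\subsection{Analysis of the Algorithm}

\begin{theorem}
\label{thm:induction}
There is $\delta>0$ such that, for all $n$ and all $1\leq a,b\leq n$ with $ab\geq n$,
\begin{align}
	f(a,b)&\geq\delta n^{-\beta}\,a^\beta b^\beta,\label{eq:A}\\
	f(a_1,a_2;b)&\geq\delta n^{-\beta}\,W(a_1,a_2)\,b^\beta\quad\text{for every split $(a_1,a_2)$ of $a$.}\label{eq:B}
\end{align}
\end{theorem}

In the induction step, we select from the maximum in~\eqref{eq:rec2} the term prescribed by Algorithm~\ref{alg}. The next lemma says that this choice loses nothing on average.

\begin{lemma}
\label{lem:step}
There is $N$ such that, for all $b>N$,
\begin{equation}
\label{eq:step1}
	\E{W(\bs b_1,\bs b_2)}\geq b^\beta,
\end{equation}
and, for every split $(a_1,a_2)$ of level $i\leq2$,
\begin{multline}
\label{eq:step2}
	\mathbb E\Big[W(a_1,a_2)\,\bs b_2^\beta\ind{\bs\ell>i}
	+\big(a_1^\beta\bs b_1^\beta+a_2^\beta\bs b_2^\beta\big)\ind{\bs\ell=i}\\
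	+W(\bs b_1,\bs b_2)\,a_2^\beta\ind{\bs\ell<i}\Big]\geq W(a_1,a_2)\,b^\beta.
\end{multline}
\end{lemma}

\begin{proof}
By~\eqref{eq:d}, \eqref{eq:z} and Lemma~\ref{lem:numeric}, $\rate{W(\bs b_1,\bs b_2)-b^\beta}=z_3-d_2>0$. This gives~\eqref{eq:step1} for large $b$.

In~\eqref{eq:step2}, the left side minus the right side is a linear combination of $a_1^\beta$ and $a_2^\beta$ whose coefficients depend only on $i$ and $b$. By~\eqref{eq:d} and~\eqref{eq:z}, these two coefficients, multiplied by $\sqrt{\pi b}\,b^{-\beta}$, converge to
\[
	x_i-p_id_i=\eta p_i>0\qquad\text{and}\qquad y_i+z_i-q_id_i=\eta q_i>0.
\]
So both are positive for large $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induction}]
Let $M:=1+25^3$, and increase $N$ in Lemma~\ref{lem:step} so that $N\geq M^2$. Let $C:=\max_i(p_i+q_i)\geq1$ and $\delta:=1/(2CN^\beta)$. These constants do not depend on $n$. Fix $n$ and use induction on $a+b$.

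If $n\leq ab\leq Nn$, then the right sides of~\eqref{eq:A} and~\eqref{eq:B} are at most $1/2$, because $W(a_1,a_2)\leq Ca^\beta$. So both claims follow from Lemma~\ref{lem:rec}.

Suppose $ab>Nn$. Since $a,b\leq n$, both $a$ and $b$ exceed $N$. Every branch used below is heavy or belongs to a split of level at most $2$, and so it has at least a fraction $1/M$ of the leaves of its tree. Hence each pair of sizes below has product at least $ab/M^2\geq n$ and sum less than $a+b$, and the induction hypothesis applies to it.

Let $(a_1,a_2)$ be a split of $a$ of level $i$. If $i=3$, then~\eqref{eq:rec1} gives
\[
	f(a_1,a_2;b)\geq f(a_2,b)\geq\delta n^{-\beta}a_2^\beta b^\beta,
\]
which is~\eqref{eq:B}. If $i\leq2$, then~\eqref{eq:rec2} gives
\begin{multline*}
	f(a_1,a_2;b)\geq\mathbb E\Big[f(a_1,a_2;\bs b_2)\ind{\bs\ell>i}
	+\big(f(a_1,\bs b_1)+f(a_2,\bs b_2)\big)\ind{\bs\ell=i}\\
	+f(\bs b_1,\bs b_2;a_2)\ind{\bs\ell<i}\Big].
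\end{multline*}
By the induction hypothesis, this is at least $\delta n^{-\beta}$ times the left side of~\eqref{eq:step2}. So~\eqref{eq:B} holds in this case too. Finally, average~\eqref{eq:B} over the split of $\bs T_a$ and apply~\eqref{eq:step1} with $a$ in place of $b$. This gives~\eqref{eq:A}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\geq3$. Suppressing the root of a rooted tree of size $n$ gives a non-rooted tree, and each non-rooted tree arises from exactly $2n-3$ rooted ones, one for each edge. So suppressing the roots of $(\bs T_n,\bs T'_n)$ gives a pair with the law of $(\bs T,\bs T')$. Two rooted trees that agree on a set of labels still agree on it after the roots are suppressed. Therefore, by~\eqref{eq:A},
\[
	\E{\kappa(\bs T,\bs T')}\geq f(n,n)\geq\delta n^{0.45}.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

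\bibitem{Clad} D.~Aldous. Probability distributions on cladograms. In \emph{Random Discrete Structures}, IMA Vol. Math. Appl. 76, pages 1--18. Springer, 1996.

\bibitem{Ald} D.~J. Aldous. On the largest common subtree of random leaf-labeled binary trees. \emph{SIAM J. Discrete Math.}, 36(1):299--314, 2022.

\bibitem{Ber} D.~I. Bernstein, L.~S.~T. Ho, C.~Long, M.~Steel, K.~St.~John and S.~Sullivant. Bounds on the expected size of the maximum agreement subtree. \emph{SIAM J. Discrete Math.}, 29, 2015. arXiv:1411.7338.

\bibitem{BMS} D.~Bryant, A.~McKenzie and M.~Steel. The size of a maximum agreement subtree for random binary trees. In \emph{Bioconsensus}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 61. Amer. Math. Soc., 2003.

\bibitem{BS} T.~Budzinski and D.~S\'enizergues. Maximum agreement subtrees and H\"older homeomorphisms between Brownian trees. \emph{J. \'Ec. polytech. Math.}, 11:395--430, 2024.

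\bibitem{Kh} A.~Khezeli. An improved lower bound on the largest common subtree of random leaf-labeled binary trees. arXiv:2208.05148, 2022.

\bibitem{MT} D.~M. Martin and B.~D. Thatte. The maximum agreement subtree problem. \emph{Discrete Appl. Math.}, 161, 2013. arXiv:1201.5168.

\bibitem{MS} P.~Misra and S.~Sullivant. Bounds on the expected size of the maximum agreement subtree for a given tree shape. \emph{SIAM J. Discrete Math.}, 33, 2019. arXiv:1809.04488.

\bibitem{SW} M.~Steel and T.~Warnow. Kaikoura tree theorems: computing the maximum agreement subtree. \emph{Inform. Process. Lett.}, 48:77--82, 1993.

\end{thebibliography}

\end{document}
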